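\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The maximal valence in every genus]{Graphs in surfaces with a complete walk: the maximal valence in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A left walk of a graph embedded in an oriented surface is complete if it traverses every edge. Connery-Grigg, Lalonde and Payette proved that a simple graph with such a walk in genus $g$ has average valence at most $1+\sqrt{6g+1}$, and that this bound is attained infinitely often and is asymptotically sharp. We compute the exact maximum in every genus. More precisely, we find all triples (vertices, edges, genus) that occur. The maximum is always within $1/2$ of their bound, the constant $1/2$ is best possible, and their refined bound is attained on a set of genera of density $5/8$. We also prove that in a $7$-edge-connected graph the non-complete walks can be prescribed arbitrarily, subject to one parity condition. This replaces a density hypothesis of Ellingham and Ellis-Monaghan by an optimal connectivity hypothesis. It yields all possible lists of walk lengths for simple graphs with a complete walk and at least $48$ edges.

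\medskip\noindent
\textsc{Résumé.} Nous calculons, en tout genre, la plus grande valence moyenne d'un graphe ordinaire admettant une marche à gauche complète. Nous montrons aussi que, dans un graphe $7$-arête-connexe, les marches non complètes peuvent être imposées sous une seule condition de parité. Nous en déduisons toutes les longueurs de marches possibles pour les graphes ordinaires à marche complète ayant au moins $48$ arêtes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article solves the extremal problem studied by Connery-Grigg, Lalonde and Payette in \cite{CLP}: how large can the average valence of a graph in a surface be, if a single left walk traverses all its edges? For $n\ge3$ and $g\ge0$, put
\[
D(n)=\left\lfloor \frac n3\left\lfloor\frac{n-1}2\right\rfloor\right\rfloor-
\begin{cases}1&\text{if } n\equiv5 \bmod 6,\\0&\text{otherwise,}\end{cases}
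\]
\[
M(n,g)=\min\left\{\binom n2,\ \ n-1+2g+D(n),\ \ 3g+\left\lfloor\frac{3(n-1)}2\right\rfloor\right\}.
\]
With the terminology recalled below, the answer is the following.

\medskip
\noindent\textbf{Theorem.} \emph{Let $g\ge2$ and $N=2+\lfloor\sqrt{6g+1}\rfloor$. The largest average valence of an ordinary graph that is cellularly embedded in the closed oriented surface of genus $g$ and has a complete left walk is exactly
\[
\max\left\{\frac{2M(N,g)}{N},\ \frac{2M(N+1,g)}{N+1}\right\}.
\]
This number is greater than $\frac12+\sqrt{6g+1}$, and $\frac12$ cannot be replaced by a larger constant.}
\medskip

The main theorem of \cite{CLP} bounds this maximum by $1+\sqrt{6g+1}$, proves equality for a sparse infinite set of genera, and gives a lower bound with error $O(g^{9/20})$ in general. The first and third terms of $M$ already appear there. The middle term expresses that the non-complete walks must be packed in a complete graph. We show that there is no further obstruction, by building the required graphs from maximum packings of triangles.

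A second argument, based on Euler tours with a prescribed sign at each vertex, handles walks of arbitrary length. In the dynamical picture of \cite{CLP}, the complete walk is a topologically ergodic orbit and the other walks are the remaining periodic orbits. Our results describe which orbits, and which periods, can coexist with the ergodic one.

\subsection{Preliminary notions}

Graphs are finite and, unless we say otherwise, connected with at least one edge. A graph is \emph{ordinary} if it has no loops or multiple edges. We say \emph{generalized} to stress that these are allowed. We write $S$ and $A$ for the numbers of vertices and edges, and $V=2A/S$ for the average valence. A \emph{reduced subgraph} $G_r$ of $G$ keeps one edge for each pair of distinct adjacent vertices. It has $A_r$ edges, and $V_r=2A_r/S$. A \emph{circuit} is an oriented closed walk of positive length with no repeated edge.

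A \emph{dart} is an oriented edge, and $\bar e$ is the reverse of the dart $e$. A \emph{polarization} is a permutation $\rho$ of the darts whose cycles are the sets of darts with a common origin. The \emph{left walks} are the cycles of the permutation
\[
\tau(e)=\rho(\bar e).
\]
Attaching a disc to each left walk gives a cellular embedding in a closed oriented surface, and every such embedding arises in this way. The genus $g$ of the surface is the \emph{genus} of the polarized graph.

A left walk is \emph{complete} if it contains a dart of every edge. When such a walk exists we fix one and call it the CW. The other left walks are the \emph{non-complete walks} (NCWs), and $f$ denotes their number. Each edge has at most one dart outside the CW, so the NCWs are pairwise edge-disjoint circuits. Euler's formula reads
\begin{equation}\label{euler}
A=S-1+2g+f.
\end{equation}

As in \cite{CLP}, $V_c(g)$ is the supremum of $V_r$ over generalized polarized graphs of genus $g$ with a CW. Let $\varepsilon(n)=1$ for even $n$ and $\varepsilon(n)=0$ for odd $n$. The upper bounds of \cite[Théorème 1.10 and proof of Proposition 5.6]{CLP} are $V_c(g)\le b_r(g)\le b(g)$ for $g\ge1$, where
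\[
b(g)=1+\sqrt{6g+1},\qquad
b_r(g)=\max_{n}\ \min\left\{n-1,\ 3+\frac{6g-3-\varepsilon(n)}n\right\}.
\]

\subsection{Main results}

\subsubsection{Edges and valences}

We first fix the number of vertices as well as the genus.

\begin{thm}\label{T:triples}
Let $S\ge3$ and $g\ge0$. There is an ordinary polarized graph of genus $g$ with $S$ vertices, $A$ edges and a CW if and only if
\[
S-1+2g\le A\le M(S,g).
\]
Moreover, every generalized polarized graph of genus $g$ with $S$ vertices and a CW satisfies $A_r\le M(S,g)$.
\end{thm}

Optimizing over $S$ gives the exact valence.

\begin{thm}\label{T:valence}
Let $g\ge2$ and $N=2+\lfloor\sqrt{6g+1}\rfloor$. Then
\[
V_c(g)=\max_{n\in\{N,N+1\}}\frac{2M(n,g)}n .
\]
This value is attained by an ordinary graph, and every graph attaining it has $N$ or $N+1$ vertices.
\end{thm}

Here are the first values. Those for $g\le5$ and $g=8$ were found in \cite{CLP}.
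\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccccccc}
g&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
V_c(g)&\frac{24}7&\frac{13}3&\frac{36}7&6&\frac{25}4&\frac{27}4&\frac{22}3&8&8&\frac{42}5&\frac{44}5&\frac{102}{11}
\end{array}
\]
The formula also measures how far the two earlier bounds are from the truth.

\begin{thm}\label{T:asymp}\leavevmode
\begin{enumerate}[(a)]
\item For all $g\ge1$ we have $0\le b(g)-V_c(g)<\frac12$. Every point of $[0,\frac12]$ is a limit point of this sequence.
\item The set of genera with $V_c(g)=b_r(g)$ has natural density $5/8$.
\end{enumerate}
\end{thm}

A graph is \emph{upper-embeddable} if it has a polarization with at most two left walks. The next statement answers, for ordinary graphs, a question raised in \cite[\S1.4]{CLP}.

\begin{cor}\label{C:upper}
Let $g\ge1$. Every ordinary polarized graph of genus $g$ with a CW and $V=V_c(g)$ is upper-embeddable.
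\end{cor}

\subsubsection{Prescribed walks}

We next fix the graph itself, together with its NCWs.

\begin{thm}\label{T:prescribed}
Let $\mathcal C$ be a family of $f\ge0$ edge-disjoint circuits in a generalized graph $G$. Let $G^+$ be obtained by doubling each edge of $G$ that lies in no member of $\mathcal C$. Suppose that $G^+$ has four edge-disjoint spanning trees, as is the case whenever $G$ is $7$-edge-connected. Then $G$ has a polarization with a CW whose NCWs are exactly the members of $\mathcal C$ if and only if $A-S+1-f$ is even.

The numbers four and $7$ cannot be lowered.
\end{thm}

Every circuit contains a cycle, so \eqref{euler} and Theorem \ref{T:prescribed} give an exact form of the embedding obstruction of \cite{CLP} for these graphs.

\begin{cor}
Let $G$ be $7$-edge-connected, let $\beta=A-S+1$, and let $\nu$ be the largest number of edge-disjoint cycles in $G$. Then $G$ has a polarization of genus $g$ with a CW if and only if $\beta-\nu\le2g\le\beta$.
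\end{cor}

Our last result refines Theorem \ref{T:triples} by prescribing the length of every walk.

\begin{thm}\label{T:lengths}
Let $S\ge1$, $A\ge48$, $f\ge0$ and $\ell_1,\dots,\ell_f\ge3$ be integers, and put $L=\sum\ell_i$. There is an ordinary polarized graph with $S$ vertices, $A$ edges and a CW, whose NCWs have lengths $\ell_1,\dots,\ell_f$, if and only if:
\begin{enumerate}[(i)]
\item $A-S+1-f$ is even and nonnegative;
\item $L\le A\le\binom S2$;
\item $L\le S(S-2)/2$ if $S$ is even, and $\binom S2-L\notin\{1,2\}$ if $S$ is odd.
\end{enumerate}
\end{thm}

\subsection{Some related problems}

\subsubsection{First problem: few edges}
We have not decided whether Theorem \ref{T:lengths} holds for $A\le47$. This is a finite question, and none of our other results depends on it.

\subsubsection{Second problem: low connectivity}
The example showing that $7$ is optimal in Theorem \ref{T:prescribed} has loops and multiple edges, and its circuits are short. Does lower connectivity suffice when $\mathcal C$ is a single Euler circuit?

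\subsection{Relation to the literature}

Embeddings with a complete walk are known in topological graph theory as \emph{edge-outer embeddings} \cite{EE1}. Grannell, Griggs and Širáň \cite{GGS} proved that every Steiner triple system embeds in an orientable surface with its triples as faces and exactly one further face. This already implies the conjecture of \cite{CLP} that $V_c(g)=b(g)$ for $g=(S-1)(S-3)/6\ge4$ with $S\equiv1,3\bmod6$, so we claim no novelty for those genera. They form a set of density zero. To our knowledge, the only other values of $V_c$ previously determined are those with $g\le5$.

Our proof of Theorem \ref{T:triples} builds on the method of Griggs, McCourt and Širáň \cite{GMS}, who apply the theory of Jungerman \cite{J} and Xuong \cite{X} to the incidence graph of a triple system. We use their spanning tree. What we add is a way to incorporate the edges that lie in no triangle.

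The closest predecessor of Theorem \ref{T:prescribed} is due to Ellingham and Ellis-Monaghan \cite{EE3}. They complete any circuit decomposition of an Eulerian graph on $n$ vertices by one or two faces, provided each vertex has at least $(4n+2)/5$ neighbours. Their hypothesis forces $n\ge7$, and for $n\ge8$ it implies $7$-edge-connectivity. Theorem \ref{T:prescribed} and Remark \ref{R:odd} therefore contain their result except when $n=7$, and they apply to graphs of bounded degree as well. The case of a single Euler circuit is studied in \cite{EE2}, and $6$-regular examples where no completion by one face exists are given in \cite{EGS}. For $\mathcal C=\varnothing$ we recover the classical fact that a graph with two edge-disjoint spanning trees is upper-embeddable \cite{J,X}.

\subsection{Structure of the article}

Section \ref{S:op} collects the operations we use, and Section \ref{S:ineq} proves the upper bound. Section \ref{S:triples} gives the matching construction. Section \ref{S:valence} deduces Theorems \ref{T:valence} and \ref{T:asymp} and Corollary \ref{C:upper}. Sections \ref{S:prescribed} and \ref{S:lengths} prove Theorems \ref{T:prescribed} and \ref{T:lengths}, and can be read directly after Section \ref{S:op}.

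\section{Operations on polarized graphs}\label{S:op}

Keep the darts and the involution $e\mapsto\bar e$ fixed. Any permutation $\rho$ of the darts then defines a polarized graph, possibly disconnected, whose vertices are the cycles of $\rho$. Replacing $\rho$ by $c\rho$ replaces $\tau$ by $c\tau$. We use two standard facts about left multiplication of a permutation.
\begin{itemize}
\item The transposition $(x\,y)$ merges the cycles of $x$ and $y$ if they are distinct. Otherwise it splits their common cycle in two.
\item If $x,y,z$ lie in three distinct cycles, both $3$-cycles on $\{x,y,z\}$ merge these into one. If they lie in a single cycle, one of the two $3$-cycles leaves it a single cycle.
\end{itemize}
In each case the other cycles are unchanged.

\medskip\noindent
\textbf{Gluing.} \emph{In a graph with a CW, any three distinct vertices can be identified so that the result has a CW and the same NCWs.}

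Choose a dart of the CW issuing from each of the three vertices, and multiply by the $3$-cycle that leaves the CW a single cycle. For maps with one face, this is the gluing used by Chapuy \cite{C}.

\medskip\noindent
\textbf{Merging.} \emph{Three distinct left walks through a common vertex can be merged into one, without changing the graph or the other walks.}

Choose a dart of each walk issuing from that vertex, and multiply by the $3$-cycle that leaves the vertex a single cycle of $\rho$. Compare the Three Face Lemma of \cite{EE3}.

\medskip\noindent
\textbf{Adding a path of length two.} \emph{If a graph has a polarization with only one left walk, this remains true after adding two new edges $xy$ and $yz$ between existing vertices.}

Attach a pendant edge at $x$ and another at $z$. There is still one walk. Now glue the two new leaves to $y$. Since a polarized tree has one walk, we recover the following fact from \cite{J,X}: a graph has a polarization with one walk as soon as the edges outside some spanning tree can be partitioned into paths of length two.

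\medskip\noindent
\textbf{Inflation.} \emph{Let $\mathcal T$ be a family of edge-disjoint triangles in $G$. Form $H$ by replacing the edges of each triangle by a tripod, that is, a new vertex joined to the three corners. If $H$ has a polarization with one walk, then $G$ has a polarization with a CW whose NCWs are the triangles of $\mathcal T$, suitably oriented.}

In the surface of $H$, thicken each tripod to a closed triangular disc with the same three corners. The complement of the thickened graph is still an open disc, and every edge of $G$ borders it. This correspondence is folklore; see \cite[\S1]{GMS}.

\medskip\noindent
\textbf{Ungluing.} \emph{Let $G$ be an ordinary polarized graph of genus $g\ge1$ with a CW. Then there is an ordinary polarized graph of genus $g-1$ with two more vertices, the same darts, a CW and the same NCWs.}

Let $W$ be the set of darts of the CW. Call \emph{pieces} the $f$ NCWs and the $k$ edges that have both darts in $W$. The pieces partition the edges, and $|W|=A+k$. Form a bipartite multigraph $B$ on the vertices and the pieces. It has one edge for each $x\in W$, joining the origin of $x$ to the piece containing the edge of $x$. Then $B$ is connected, and its cycle rank is
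\[
(A+k)-(S+f+k)+1=2g>0.
\]
Choose $x\in W$ on a cycle of $B$, and let $v$ be its origin. Let $y$ be the next dart of $W$ in the cyclic order at $v$. Since $v$ has degree at least two in $B$, we have $y\ne x$.

Multiplication by $(x\,y)$ splits $v$ into two vertices, one of which carries $x$ and no other dart of $W$. Each piece stays connected, because the NCWs are unchanged. The effect on $B$ is to detach the edge $x$ from $v$, which leaves $B$ connected. Hence the new graph is connected.

The CW has split into two walks. Together they traverse every edge, so by connectedness they share a vertex. Multiply by the transposition of two darts issuing from this vertex, one from each walk. This splits a second vertex and makes $W$ a single walk again. Splitting vertices creates no loops or multiple edges, and the new genus is $g-1$ by \eqref{euler}.

\section{Structural inequalities}\label{S:ineq}

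\begin{prop}\label{P:upper}
A generalized polarized graph of genus $g$ with a CW and $S\ge3$ vertices satisfies $A_r\le M(S,g)$.
\end{prop}

\begin{proof}
Clearly $A_r\le\binom S2$. Fix a reduced subgraph $G_r$, and let $h$ be the number of NCWs contained in it. Each of the other $f-h$ NCWs uses an edge outside $G_r$, and these edges are distinct. So \eqref{euler} gives
\begin{equation}\label{reduced}
A_r\le A-(f-h)=S-1+2g+h.
\end{equation}
The $h$ walks in $G_r$ are edge-disjoint and have length at least three. Their union $U$ thus has at least $3h$ edges, and $3h\le A_r$. With \eqref{reduced} this yields $2A_r\le3(S-1)+6g$, which is the third bound in $M$.

All degrees in $U$ are even, so $3h\le S\lfloor(S-1)/2\rfloor$. If $h\le D(S)$, the second bound follows from \eqref{reduced}. The only other possibility is that $S\equiv5\bmod6$ and $h=D(S)+1$, in which case $3h+1=\binom S2$. The complement of $U$ in $K_S$ then has even degrees and at most one edge, so it has no edge. Thus $A_r=3h+1$. Equality in \eqref{reduced} would give $2h+1=S-1+2g$, which is impossible for odd $S$. Hence $A_r\le S-1+2g+D(S)$ in this case too.
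\end{proof}

\section{Theorem \ref{T:triples}}\label{S:triples}

We need two classical results. First, $K_n$ contains $D(n)$ edge-disjoint triangles \cite{Sch,Sp}. Second, the edges of a connected ordinary graph with an even number of edges can be partitioned into paths of length two \cite{K}. If the number of edges is odd, there is such a partition with one edge left over, as one sees by adding a pendant edge.

\begin{prop}\label{P:construct}
Let $\mathcal T$ be a family of $f$ edge-disjoint triangles in $K_n$, $n\ge3$, and let $o$ be a vertex lying in exactly $r_0$ of them. Let $g$ be an integer with
\[
f-r_0\le g\qquad\text{and}\qquad 2g+f\le\binom{n-1}2 .
\]
Then some connected spanning subgraph of $K_n$ has a polarization of genus $g$ with a CW whose NCWs are the triangles of $\mathcal T$.
\end{prop}

\begin{proof}
\textbf{Step 1: pairing the free edges.} Let $\Lambda$ be the graph formed by the edges of $K_n-o$ that lie in no triangle of $\mathcal T$. It has
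\[
\binom{n-1}2-r_0-3(f-r_0)
\]
edges. Put $k=g-(f-r_0)$. The hypotheses say that $k\ge0$ and that $\Lambda$ has at least $2k$ edges.

Partition each component of $\Lambda$ into paths of length two and at most one leftover edge. Then pair the leftover edges arbitrarily, omitting at most one. We call these last pairs \emph{distant}. In total we have at least $k$ pairs of edges.

Let $\{ab,cd\}$ be a distant pair. Its edges lie in different components of $\Lambda$, so each of $ac$ and $ad$ lies in a triangle of $\mathcal T$. The triangles $oac$ and $oad$ share an edge, so they do not both belong to $\mathcal T$. After exchanging $c$ and $d$ if necessary, $ac$ therefore lies in a triangle of $\mathcal T$ that avoids $o$. We \emph{assign} this triangle to the pair. For different distant pairs the edges $ac$ are vertex-disjoint, so the assigned triangles are distinct.

\textbf{Step 2: the graph.} Choose $k$ of the pairs. Let $G$ consist of these pairs, the triangles of $\mathcal T$, and all edges at $o$. Its number of edges is
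\[
(n-1)+r_0+3(f-r_0)+2k=n-1+2g+f.
\]
Let $H$ be obtained from $G$ by replacing the triangles of $\mathcal T$ by tripods.

\textbf{Step 3: the polarization.} Take the tripods of the triangles through $o$, together with the edges at $o$ that lie in no triangle. These form a tree containing all $n$ original vertices. Extend it to a spanning tree of $H$ by taking one leg of every other tripod. If the triangle is assigned to a chosen pair $\{ab,cd\}$, take the leg ending neither at $a$ nor at $c$.

The remaining edges of $H$ split into paths of length two as follows.
\begin{itemize}
\item A chosen pair that is not distant is such a path.
\item A chosen distant pair $\{ab,cd\}$, whose assigned tripod has centre $t$, gives the paths $b\,a\,t$ and $t\,c\,d$.
\item Every other tripod avoiding $o$ has two remaining legs, which form a path.
\end{itemize}
So $H$ has a polarization with one walk, and inflation gives the required polarization of $G$. Its genus is $g$ by \eqref{euler}.
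\end{proof}

\begin{proof}[Proof of Theorem \ref{T:triples}]
Necessity and the last assertion follow from \eqref{euler} and Proposition \ref{P:upper}. Conversely, put $f=A-(S-1+2g)$ and $r=\lfloor(S-1)/2\rfloor$. The inequalities of the theorem are equivalent to
\[
0\le f\le\min\left\{\binom{S-1}2-2g,\ D(S),\ g+r\right\}.
\]
Take $D(S)$ edge-disjoint triangles in $K_S$. The number $Sr-3D(S)$ equals $4$ if $S\equiv5\bmod6$ and is at most $2$ otherwise. It is thus less than $S$, so some vertex $o$ lies in $r$ of the triangles. Keep $f$ triangles, of which $r_0=\min(f,r)$ pass through $o$. Then $f-r_0\le g$, and Proposition \ref{P:construct} applies. The resulting graph has $A$ edges by \eqref{euler}.
\end{proof}

\section{Results on the valence}\label{S:valence}

Fix $g\ge1$. Put $s=2+\sqrt{6g+1}$ and $N=\lfloor s\rfloor$, so that $b(g)=s-1$ and $6g-3=s(s-4)$. Define
\[
p(n)=n-1,\qquad q(n)=3+\frac{6g-3}n,\qquad
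\kappa(n)=\frac2{3n}\left(\binom n2-3D(n)\right).
\]
The function $p$ increases, $q$ decreases, and $p(s)=q(s)=b(g)$. Multiplying the three terms of $M$ by $2/n$ gives
\begin{equation}\label{v}
v(n):=\frac{2M(n,g)}n=\min\left\{p(n),\ \frac{p(n)+2q(n)}3-\kappa(n),\ q(n)-\frac{\varepsilon(n)}n\right\}.
\end{equation}
The definition of $D$ gives the following values.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
n\bmod6&1,3&5&0,2&4\\\hline
\kappa(n)&0&\frac8{3n}&\frac13&\frac13+\frac2{3n}
\end{array}
\]
In particular $\kappa(5)=\frac8{15}$, and $\kappa(n)\le\frac25$ for $n\ge6$. Since $\varepsilon(n)/n\le\kappa(n)$,
\begin{equation}\label{vlow}
v(n)\ge\min\{p(n),q(n)\}-\kappa(n).
\end{equation}

\subsection{Theorem \ref{T:valence}}

Let $g\ge2$, so that $N\ge5$. By Proposition \ref{P:upper}, a graph with $n\ge3$ vertices has $V_r\le v(n)$. Graphs with fewer vertices have $V_r\le1$ and can be ignored. We show that $v$ attains its maximum only on $\{N,N+1\}$.

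If $n\le N-1$, then $v(n)\le N-2$, whereas \eqref{vlow} gives
\begin{equation}\label{vN}
v(N)\ge N-1-\tfrac8{15}.
\end{equation}

If $n\ge N+2$, then $v(n)\le q(N+2)$. For $N\ge9$ we have $3N^2-26N-4>0$, and hence
\[
q(N+1)-q(N+2)\ge\frac{N(N-4)}{(N+1)(N+2)}>\frac25 .
\]
So $v(N+1)\ge q(N+1)-\frac25>q(N+2)$. The cases $N\le8$ are the genera $2\le g\le7$, which we check directly:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
g&2&3&4&5&6&7\\\hline
N&5&6&7&7&8&8\\
\max\{v(N),v(N+1)\}&\frac{13}3&\frac{36}7&6&\frac{25}4&\frac{27}4&\frac{22}3\\
q(N+2)&\frac{30}7&\frac{39}8&\frac{16}3&6&\frac{63}{10}&\frac{69}{10}
\end{array}
\]

Finally, $2g=(s-1)(s-3)/3<N(N-2)/3\le\binom{N-1}2$. It follows that $M(n,g)\ge n-1+2g$ for $n\ge N$. By Theorem \ref{T:triples}, both $v(N)$ and $v(N+1)$ are attained by ordinary graphs of genus exactly $g$. \qed

\subsection{Theorem \ref{T:asymp}}

Write $t=n-s$. Then $p(n)=b(g)+t$ and $q(n)=b(g)-t+t(t+4)/n$. By \eqref{v}, $b(g)-v(n)=\max\{d_1,d_2,d_3\}$, where
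\[
d_1=-t,\qquad d_2=\frac t3+\kappa(n)-\frac{2t(t+4)}{3n},\qquad d_3=t+\frac{\varepsilon(n)-t(t+4)}n .
\]

For $g\le9$, the inequality in (a) is read from the table in the introduction. For $g\ge10$, let $n$ be the integer nearest to $s$. Then $n\ge10$, and $|t|<\frac12$ because $s$ is an integer or irrational. So $d_1<\frac12$. For fixed $n\ge10$, both $d_2$ and $d_3$ increase with $t$ on $[-\frac12,\frac12]$. Using $\kappa(n)\le\frac13+\frac2{3n}$, we get
\[
d_2\le\frac16+\kappa(n)-\frac3{2n}<\frac12,\qquad d_3\le\frac12-\frac5{4n}<\frac12 .
\]
This proves the inequality.

Now let $g\to\infty$, and let $u\in(-1,1]$ be such that $s+u$ is an even integer. The sequence $\frac12\sqrt{6g+1}$ is equidistributed modulo $1$ by Fejér's theorem, so $u$ is equidistributed in $(-1,1]$. For $n\in\{N,N+1\}$ we have
\[
\max\{d_1,d_3\}=|t|+O(1/s),\qquad d_2=\frac{t+\varepsilon(n)}3+O(1/s).
\]
The even value of $n$ has $t=u$, and the odd one has $|t|=1-|u|$. Therefore $b(g)-V_c(g)=\Phi(u)+O(1/s)$, where
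\[
\Phi(u)=\begin{cases}
1-|u|&\text{if }|u|\ge\frac12,\\
-u&\text{if }-\frac12\le u\le-\frac14,\\
(1+u)/3&\text{if }-\frac14\le u\le\frac12.
\end{cases}
\]
The function $\Phi$ is continuous with image $[0,\frac12]$, which completes (a).

The number $b(g)-b_r(g)$ is the minimum of $\max\{d_1,d_3\}$ over $n$. For $n\notin\{N,N+1\}$, this quantity is at least $1-O(1/s)$, by the monotonicity of $p$ and $q$. Hence
\[
b(g)-b_r(g)=\min\{|u|,1-|u|\}+O(1/s).
\]
Fix $\eta>0$. Suppose that $u$ is at distance at least $\eta$ from $\{\pm1,\pm\frac12,-\frac14\}$ and that $g$ is large in terms of $\eta$. If $-\frac14<u<\frac12$, then $\Phi(u)-|u|\ge2\eta/3$, and so $V_c(g)<b_r(g)$. Otherwise, the maxima defining $V_c(g)$ and $b_r(g)$ are both attained at the integer nearest to $s$. At that integer $d_2<\max\{d_1,d_3\}$, and so $V_c(g)=b_r(g)$. Letting $\eta\to0$, we find that equality holds with density $1-\frac12\cdot\frac34=\frac58$. \qed

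\subsection{Corollary \ref{C:upper}}

Suppose first that $g\ge2$. By Theorem \ref{T:valence} and \eqref{vN}, we have $S\ge5$ and $S-1-V\le\frac{23}{15}$. The number of non-adjacent pairs of vertices is thus at most $\frac{23}{30}S<S-1$. Two non-adjacent vertices without a common neighbour would give at least $S-1$ such pairs. So the graph is complete or has diameter two. Complete graphs are upper-embeddable \cite{NSW}, and so are loopless graphs of diameter two \cite{Sk}.

For $g=1$ we have $v(5)=\frac{16}5$, $v(6)=\frac{10}3$ and $v(7)=\frac{24}7$, while $v(n)\le\frac{27}8$ for all other $n$. An optimal graph therefore has $S=7$, $A=12$ and $f=4$, and its NCWs are four triangles partitioning the edges. Their intersection graph is connected. It is not a star, since three disjoint triangles need nine vertices. Hence it has a perfect matching. Merging each matched pair with the CW in turn leaves a single walk. \qed

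\section{Theorem \ref{T:prescribed}}\label{S:prescribed}

The CW we seek is an Euler tour of the darts not used by $\mathcal C$. An arbitrary tour gives a polarization not of $G$, but of a graph in which each vertex of $G$ is broken into several. If each vertex is broken into an odd number of parts, gluing repairs it. So only one sign has to be controlled at each vertex.

\subsection{Euler tours with prescribed signs}

Let $\Delta$ be a connected digraph on $n$ vertices, with loops and parallel arcs allowed. Assume it is \emph{balanced}: indegree equals outdegree at each vertex. A \emph{transition} at $v$ is a bijection from the arcs entering $v$ to the arcs leaving $v$. Two transitions are in the same \emph{class} if they differ by an even permutation. There are two classes when $v$ has outdegree at least two.

Call $\Delta$ \emph{flexible} if, for some vertex $o$ (the \emph{root}), every choice of classes at the vertices other than $o$ is realized by a directed Euler tour. A digraph with one vertex is flexible. Any two Euler tours have the same sign as permutations of the arcs, so their classes differ at an even number of vertices. When all outdegrees are at least two, flexibility thus means that the tours realize $2^{n-1}$ systems of classes. In particular the root may then be chosen freely.

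\begin{prop}\label{P:flex}
A balanced digraph whose underlying graph has four edge-disjoint spanning trees is flexible.
\end{prop}

Let $\Omega$ be the vertex set. For nonempty $X\subseteq\Omega$, let $i(X)$ be the number of arcs with both ends in $X$, and put
\[
\delta(X)=4(|X|-1)-i(X).
\]
For intersecting sets we have $\delta(X\cup Y)+\delta(X\cap Y)\le\delta(X)+\delta(Y)$.

By the theorem of Tutte and Nash-Williams \cite{T,NW}, a graph has $k$ edge-disjoint spanning trees if and only if every partition of its vertices into $j$ parts has at least $k(j-1)$ edges between different parts. This holds in particular for $2k$-edge-connected graphs. For $k=4$ the condition reads
\begin{equation}\label{trees}
\sum_{X\in\Pi}\delta(X)\ge\delta(\Omega)\qquad\text{for every partition $\Pi$ of $\Omega$.}
\end{equation}

\emph{Splitting off} two distinct consecutive arcs $uv,vw$ means replacing them by one arc $uw$. An Euler tour of the new digraph lifts to one of $\Delta$, and lifting preserves the relation of having the same class at a vertex. So if the new digraph still has four edge-disjoint spanning trees and is flexible, then $\Delta$ is flexible. The counting below follows the pattern of inductive constructions for tree packings, as in \cite{FS}. The additional constraint here is the prescribed class.

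\begin{proof}[Proof of Proposition \ref{P:flex}]
We use induction on the number of arcs, and assume $n\ge2$. Splitting off a loop with another arc just deletes the loop, so we may assume there are no loops.

If $n=2$, there are $k\ge2$ arcs in each direction. If $k>2$, split off a pair of opposite arcs. If $k=2$, there are two Euler tours, and they have different classes. From now on $n\ge3$.

\smallskip
\textbf{Step 1: contraction.} Suppose that some $U\subsetneq\Omega$ with $|U|\ge2$ induces a subgraph $\Delta[U]$ with four edge-disjoint spanning trees. Choose the root in $U$ and prescribe classes at the other vertices.

Delete the arcs inside $U$ and contract $U$ to one vertex. The result is balanced and has four edge-disjoint spanning trees. By induction it has an Euler tour with the prescribed classes outside $U$. Cut this tour at each visit to $U$. We obtain trails of $\Delta$ that begin and end in $U$ and partition the arcs not inside $U$.

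Add to $\Delta[U]$ one arc for each trail, with the same ends. This digraph is balanced, has four edge-disjoint spanning trees, and has fewer arcs than $\Delta$. At each vertex of $U$ its transitions correspond to those of $\Delta$. By induction it has an Euler tour with the prescribed classes. Expanding the trails gives the required tour of $\Delta$.

We may thus assume that there is no such $U$. It follows that
\begin{equation}\label{sparse}
\delta(X)=0\ \text{ if }|X|=1,\qquad \delta(X)\ge1\ \text{ if }2\le|X|<n.
\end{equation}
Indeed, a minimal set $X$ with $|X|\ge2$ and $\delta(X)\le0$ induces a subgraph satisfying \eqref{trees}. Note also that $\delta(\Omega)\le0$.

\smallskip
\textbf{Step 2: the case $\delta(\Omega)<0$.} Some vertex $v$ has at least two distinct neighbours. Since $\Delta$ is balanced, there are then arcs $uv,vw$ with $u\ne w$. Split them off. This creates no loop, raises $\delta(\Omega)$ by one, and lowers any $\delta(X)$ by at most one. By \eqref{sparse}, the new $\delta$ is nonnegative on proper subsets, and it is nonpositive on $\Omega$. So \eqref{trees} still holds, and induction applies.

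\smallskip
\textbf{Step 3: the case $\delta(\Omega)=0$.} Each vertex $v$ has degree $4+\delta(\Omega\setminus\{v\})\ge5$. The degrees are even and their average is less than $8$, so some vertex $v$ has degree $6$. Put $\Omega'=\Omega\setminus\{v\}$. Choose the root in $\Omega'$ and prescribe classes at the other vertices.

For a transition $\theta$ at $v$, let $\Delta_\theta$ be the digraph on $\Omega'$ obtained by splitting off the three pairs of $\theta$. Let $\delta_\theta$ be its function $\delta$. Thus $\delta_\theta(X)$ is $\delta(X)$ minus the number of new arcs inside $X$, and $\delta_\theta(\Omega')=2-3=-1$. By \eqref{trees} and induction, it suffices to find $\theta$ in the prescribed class such that
\begin{equation}\label{goal}
\sum_{X\in\Pi}\delta_\theta(X)\ge-1\qquad\text{for every partition $\Pi$ of $\Omega'$.}
\end{equation}
If $X\subseteq\Omega'$ contains all neighbours of $v$, then
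\begin{equation}\label{all}
\delta(X)=\delta(X\cup\{v\})+2\ge2.
\end{equation}

\emph{Any $\theta$ that creates no loop satisfies \eqref{goal}.} Indeed, a part containing at most one new arc has $\delta_\theta\ge0$ by \eqref{sparse}. At most one part contains two or three new arcs. That part has $\delta_\theta\ge-1$, by \eqref{sparse} or \eqref{all} respectively.

Some transition creates no loop. To see this, note that by \eqref{sparse} each neighbour is joined to $v$ by at most three arcs. So $j$ entering arcs with the same tail have at least $j$ admissible partners, and two entering arcs with different tails together have all three. Hall's theorem now applies. If two arcs at $v$ are parallel with the same direction, exchanging them changes the class of a transition without changing $\Delta_\theta$. In that case the prescribed class contains a transition creating no loop, and we are done.

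So assume that the three entering arcs have distinct tails and the three leaving arcs have distinct heads. At most three of the nine pairs (entering arc, leaving arc) create a loop. The three transitions of the prescribed class partition these nine pairs. We are done unless each of them creates exactly one loop. Then $v$ has three neighbours $x,y,z$, each joined to it by one arc in each direction. The three transitions are $\theta_x,\theta_y,\theta_z$, where $\theta_z$ creates a loop at $z$ and two arcs between $x$ and $y$, and similarly for the others.

Suppose that all three violate \eqref{goal}. For $\theta_z$, the sum in \eqref{goal} is $\sum\delta(X)-3$ if $x$ and $y$ lie in the same part, and $\sum\delta(X)-1$ otherwise. So there is a set $X_z\subseteq\Omega'$ containing $x$ and $y$ with $\delta(X_z)=1$. Define $X_x$ and $X_y$ likewise. By \eqref{all},
\[
\delta(X_x\cap X_y)\le1+1-\delta(X_x\cup X_y)\le0,
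\]
so $X_x\cap X_y=\{z\}$ by \eqref{sparse}. The other two intersections are $\{x\}$ and $\{y\}$. Put $\sigma=|X_x|+|X_y|+|X_z|$. The union of the three sets has $\sigma-3$ vertices and spans at least $4\sigma-15$ arcs. Its value of $\delta$ is therefore at most $4(\sigma-4)-(4\sigma-15)=-1$, which contradicts \eqref{sparse}.
\end{proof}

\subsection{Construction of the polarization}

Let $\Delta$ be the digraph on the vertices of $G$ whose arcs are the darts not used by $\mathcal C$. It is balanced, and its underlying graph is $G^+$. In particular all edge cuts of $G^+$ are even. So if $G$ is $7$-edge-connected, then $G^+$ is $8$-edge-connected and has four edge-disjoint spanning trees.

The parity condition is necessary by \eqref{euler}. Assume that it holds. A choice of transitions in $\Delta$, together with the circuits of $\mathcal C$, defines a permutation $\tau$ of all the darts of $G$. The permutation $\rho(e)=\tau(\bar e)$ preserves the set of darts issuing from each vertex $v$. Let $k_v$ be its number of cycles on that set. Composing the transition at $v$ with a transposition changes the parity of $k_v$. So requiring $k_v$ to be odd amounts to prescribing a class at $v$.

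By Proposition \ref{P:flex}, there is an Euler tour of $\Delta$ for which $k_v$ is odd at every vertex except possibly the root $o$. The corresponding $\rho$ defines a polarized graph with $\sum k_v$ vertices. Its CW is the tour, and its NCWs are the members of $\mathcal C$. By \eqref{euler} and the parity condition,
\[
\sum_v k_v\equiv A+1-f\equiv S \pmod 2.
\]
Hence $k_o$ is odd too. Gluing $(k_v-1)/2$ times at each $v$ restores $G$, with a CW and the same NCWs.

\begin{rem}\label{R:odd}
If $A-S+1-f$ is odd, then $k_o$ is even, and gluing leaves $o$ in two parts. A transposition of two darts of the CW joins these parts and cuts the CW in two. So $G$ has a polarization whose left walks are the members of $\mathcal C$ and exactly two others.
\end{rem}

\subsection{Optimality}

Let $H$ be $K_{3,3}$ with a loop added at each vertex. Double every edge of $H$ to obtain $G$, and let $\mathcal C$ consist of $15$ circuits of length two, one for each doubled edge. Then $G=G^+$ is $6$-edge-connected, so it has three edge-disjoint spanning trees. Moreover $A-S+1-f=10$ is even.

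Suppose that $\mathcal C$ were the set of NCWs of a polarization with a CW. Deleting one edge of each circuit would give a polarization of $H$ with one walk. By \cite{J,X}, $H$ would then have a spanning tree whose complement has an even number of edges in every component. But the complement of a spanning tree has six vertices and only four edges that are not loops. So one of its components is a tree on some $k\ge1$ vertices with a loop at each, and has $2k-1$ edges. This contradiction completes the proof of Theorem \ref{T:prescribed}. \qed

\section{Theorem \ref{T:lengths}}\label{S:lengths}

Conditions (i) and (ii) are necessary by \eqref{euler} and because the NCWs are edge-disjoint. The union of the NCWs has $L$ edges and even degrees. If $S$ is even, these degrees are at most $S-2$. If $S$ is odd, the complement of this union in $K_S$ has even degrees, so it cannot have exactly one or two edges. This gives (iii).

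For sufficiency we use Balister's theorem \cite{B}. Let $\ell_1,\dots,\ell_f\ge3$ have sum $L$. Then $K_n$ contains edge-disjoint circuits of these lengths in each of the following cases:
\begin{itemize}
\item $n$ is odd, and $L=\binom n2$ or $L\le\binom n2-3$;
\item $n$ is even, and $L\le\binom n2-\frac n2$.
\end{itemize}
Assume (i)--(iii), and put $g=(A-S+1-f)/2$.

\smallskip
\textbf{Step 1: using few vertices.} Let $n$ be the least positive integer congruent to $S$ modulo $2$ for which (ii) and (iii) hold with $n$ in place of $S$. Then $n\le S$, and $n\ge11$ because $A\ge48$. Since $n-2$ fails (ii) or (iii),
\[
A\ge\binom{n-2}2-2\quad(n\text{ odd}),\qquad
A\ge\frac{(n-2)(n-4)}2+1\quad(n\text{ even}).
\]
In both cases it follows that
\begin{equation}\label{dense}
\binom n2-A\le\frac{5n}2-5\qquad\text{and}\qquad A\ge4n .
\end{equation}
For the second inequality, use the bounds above when $n\ge13$, and $A\ge48$ when $n\le12$.

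\smallskip
\textbf{Step 2: equalizing the degrees.} Let $H$ be the disjoint union of cycles of lengths $\ell_1,\dots,\ell_f$ and of $A-L$ single edges. A colouring of its vertices with $n$ colours is \emph{harmonious} if adjacent vertices have different colours and no two edges carry the same pair of colours. Such a colouring describes edge-disjoint circuits of the given lengths in $K_n$, together with $A-L$ further edges. One exists by Balister's theorem and the choice of $n$.

Let $c(v)$ be the number of vertices of colour $v$, and choose a harmonious colouring minimizing $\sum c(v)^2$. We claim that the numbers $c(v)$ differ by at most one. The argument is a switch of the kind used for cycle packings in \cite{BHM}.

Suppose that $c(u)\ge c(v)+2$. Link a vertex of colour $u$ to a vertex of colour $v$ if they are adjacent in $H$, or if they have neighbours of the same colour $w\notin\{u,v\}$. Each edge of $H$ at a vertex accounts for at most one link there. So the links form a bipartite graph of maximum degree at most two on the vertices coloured $u$ or $v$. Some component has exactly one more vertex of colour $u$ than of colour $v$. Exchange $u$ and $v$ on this component.

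The colouring remains harmonious. Indeed, an edge coloured $\{u,v\}$ keeps that pair. If both $\{u,w\}$ and $\{v,w\}$ occur, the two edges either exchange their pairs or both keep them. If only one occurs, no conflict can arise. But $\sum c(v)^2$ has decreased, which proves the claim.

Since $\sum c(v)=2A-L\ge A\ge4n$, every $c(v)$ is at least $4$.

\smallskip
\textbf{Step 3: connectivity.} Let $G\subseteq K_n$ be the image of $H$, and let $\mathcal C$ be the family of images of the cycles, oriented arbitrarily. In $G^+$ the vertex $v$ has degree $2c(v)\ge8$, and edges have multiplicity at most two. Consider a set of $k$ vertices with $1\le k\le n/2$. If $k\le4$, at least $8k-2k(k-1)\ge8$ edges of $G^+$ leave it. If $k\ge5$, then by \eqref{dense} the number of edges leaving it is at least
\[
5(n-5)-\left(\frac{5n}2-5\right)=\frac{5n}2-20>7 .
\]
So $G^+$ is $8$-edge-connected and has four edge-disjoint spanning trees.

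\smallskip
\textbf{Step 4: conclusion.} The number $A-n+1-f$ is even. By Theorem \ref{T:prescribed}, $G$ has a polarization with a CW whose NCWs are the members of $\mathcal C$. Its genus is $g+(S-n)/2$. Since $g\ge0$, we may unglue $(S-n)/2$ times. The result is an ordinary graph with $S$ vertices, $A$ edges, a CW, and NCWs of lengths $\ell_1,\dots,\ell_f$. \qed

\end{document}
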